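# Exact regular black holes in Einstein cubic gravity and the smoothness of their horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lessa and Silva found that the Bardeen, Hayward and Maxwellian black holes keep a de Sitter core at first order in the coupling λ of Einstein cubic gravity. We study the full nonlinear equation for the same sources and prove three results. First, an extremal regular black hole with a C² metric exists for every λ > 0, with mass and horizon radius independent of λ. Second, non-extremal black holes of bounded curvature exist for all small λ outside thin resonance windows. Except for a discrete set of small couplings, however, none is C²: a C² event horizon forces a logarithmic curvature singularity at the inner horizon, which no order of perturbation theory detects. Third, above an explicit coupling the non-extremal black holes with a monotone core cease to exist.

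## I. Introduction

The black holes of general relativity (GR) contain singularities, and higher-curvature terms are expected to matter near them. Einstein cubic gravity (ECG) [1] is a convenient model of such terms. Its linearized spectrum on maximally symmetric backgrounds is that of GR, and its static black holes obey one second-order equation [2,3]. In vacuum, the singularity is weakened but survives [3].

Matter can remove the singularity. The Bardeen [4] and Hayward [5] metrics solve GR coupled to nonlinear electrodynamics (NLE) [6,7], and both belong to the family of Fan and Wang [8]. Regular black holes also arise from nonminimal couplings [9], from infinite towers of curvature terms in higher dimensions [10], and from non-polynomial actions [11].

Lessa and Silva [12] coupled ECG to the Fan–Wang sources. Their numerical solutions were singular, whereas their first-order expansions about the origin and infinity were regular. Local expansions cannot decide whether a regular black hole exists, because the coupling multiplies the highest derivative and the equation degenerates at the center and at each horizon. Recent work with other NLE sources also rests on horizon expansions [13]. For a Maxwell source, Frassino and Rocha [14] found numerically that the inner horizon can disappear. They also expected no extremal solution, since its Taylor series at the horizon has no free parameter.

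In this work we construct exact global solutions of the model of Ref. [12] and examine how smooth they can be. To our knowledge, these are the first existence proofs for regular black holes in this model. We never assume a Taylor series at a horizon, and non-analytic extremal horizons are indeed known in other settings [15,16]. Our obstruction to smoothness rests on the divergence of the series in λ, a phenomenon noted for vacuum AdS black holes in Ref. [17].

Section II defines the model. Section III states the theorems and constructs the core and the extremal solution. Section IV treats weak coupling, Sec. V thermodynamics and strong coupling, and Sec. VI what remains open. Two technical lemmas are proved in the appendices.

## II. Cubic gravity with a nonlinear magnetic source

The action is

$$S=\frac1{16\pi G}\int d^4x\sqrt{-g}\,\big[R-\mu\mathcal P-\mathcal L(F)\big],\qquad \mu=G^2\lambda>0,$$

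where $F=F_{ab}F^{ab}$ and

$$\mathcal P=12R_a{}^c{}_b{}^dR_c{}^e{}_d{}^fR_e{}^a{}_f{}^b+R_{ab}^{cd}R_{cd}^{ef}R_{ef}^{ab}-12R_{abcd}R^{ac}R^{bd}+8R_a^bR_b^cR_c^a,$$

$$\mathcal L=\frac{12}{\alpha}\frac{(\alpha F)^{(b+3)/4}}{[1+(\alpha F)^{b/4}]^{1+3/b}} .$$

The values $b=1,2,3$ give the Maxwellian ("new class"), Bardeen and Hayward models. We fix one of them and fix $\alpha>0$. The field is a monopole of charge $q^2/\sqrt{2\alpha}$, with $q>0$, and the metric is

$$ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2 .$$

The regular GR solution is $f_0=1-u_0$, with

$$u_0=r^2\sigma,\qquad \sigma=\frac{2GM}{(q^b+r^b)^{3/b}},\qquad GM=\frac{q^3}{\alpha}.$$

The function $\sigma$ decreases strictly. The function $u_0$ has a single critical point, a maximum at $r_m=2^{1/b}q$, where it equals $(q/q_e)^2$. Here

$$r_e^2=3^{3/b}\alpha/2,\qquad q_e=2^{-1/b}r_e .$$

The GR solution is therefore extremal for $q=q_e$, with its horizon at $r_e$, and has two horizons for $q>q_e$.

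## III. Spherically symmetric solutions

### A. Field equation and main results

The field equations integrate once to [3,12]

$$r(1-f)-\mu\Big[4f'^3+\frac{12f'^2}{r}-\frac{24f(f-1)f'}{r^2}-12ff''\Big(f'-\frac{2(f-1)}r\Big)\Big]=ru_0 .$$

The integration constant is set to zero, as bounded curvature at the center requires. Let a dot denote $d/dx$, with $x=\ln r$, and define

$$u=1-f=r^2\psi,\qquad v=2u-\dot u=-r^3\psi',\qquad v_0=-r^3\sigma'>0 .$$

The equation becomes

$$\mathcal F[u]\equiv r^4(u-u_0)-4\mu\dot u^2(u+v)+12\mu fv\dot v=0. \tag{1}$$

With $y=v^2$ and $h(\psi)=\psi-16\mu\psi^3$, it can also be written as

$$6\mu f\dot y=r^6[\sigma-h(\psi)]-12\mu uv^2+4\mu v^3 . \tag{2}$$

Dividing (1) by $r^4$ and differentiating gives, for $W=v\dot v/r^4$,

$$12\mu f\dot W=\dot u_0-\dot u+4\mu\dot u^3/r^4 . \tag{3}$$

Equation (1) also determines a formal series $u=\sum_n\mu^nu_n$. Each $u_n$ is analytic in $x$ and, with all its $x$-derivatives, is $O(r^{-5n-1})$ at infinity.

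By a **regular black hole** we mean a solution with $f'$ locally Lipschitz, $f(0)=f(\infty)=1$, at least one zero of $f$, and bounded Kretschmann scalar $f''^2+4f'^2/r^2+4\psi^2$.

Such a metric solves the full field equations in the sense of distributions, with no shell on a horizon. To see this, use ingoing coordinates. For smooth $f$ the field equations are linear combinations of the first two derivatives of $\mathcal F/r^3$. After integration by parts against a test tensor they contain at most second derivatives of the metric, polynomially, so this identity survives approximation of $f$ by smooth functions. Cutting off the test tensor at $r=\epsilon$ changes the result by $O(\epsilon)$, so the center carries no source either.

**Theorem 1.** *Let $q=q_e$. For every $\mu>0$ there is a regular black hole with $f\in C^2[0,\infty)$. The function $f$ is positive except for a double zero at $r_e$, where $f''=f_0''$. It satisfies $f=1-\psi_cr^2+O(r^3)$ at the origin, with $\psi_c>0$, and $f=f_0+O(r^{-6})$ at infinity.*

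**Theorem 2.** *Fix $q>q_e$ and an integer $n\ge1$. There are $\mu_0>0$ and sets $\mathcal R,\mathcal Z\subset(0,\mu_0)$ such that $\mathcal R\cap(0,\mu)$ has measure $O(\mu^{3/2})$, $\mathcal Z$ has no accumulation point in $(0,\mu_0)$, and the following holds for $0<\mu<\mu_0$.*

*(a) If $\mu\notin\mathcal R$, there is a regular black hole with a de Sitter core and exactly two horizons $r_\pm$, both non-degenerate. It satisfies $u=\sum_{j<n}\mu^ju_j+O(\mu^n)$ for $r\ge r_-$, and $f=f_0+O(\mu r^2)$ for $r\le r_-$. The derivative $f''$ is continuous apart from possible jumps at $r_\pm$, and the jump at $r_+$ is $O(\mu^n)$.*

*(b) There is exactly one solution with $f(\infty)=1$ that is $C^2$ across its outermost horizon. It extends inward to a second horizon. If $\mu\notin\mathcal Z$, then $f''$ diverges logarithmically there, so no regular black hole is $C^2$.*

**Theorem 3.** *If $q>q_e$ and $\mu\ge r_e^4/(16b)$, there is no regular black hole for which $\psi$ is non-increasing between the center and the innermost horizon.*

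The monotonicity in Theorem 3 holds for the GR solutions and for all the regular black holes constructed here.

### B. Horizons and comparison

Suppose that $f$ has a simple zero, with $fv\ne0$ on one side and $\ddot u$ bounded. Put $d=\dot u$ and $\tau=12\mu d^2/r^4$ at that zero. Equation (1) gives the first of the horizon conditions [3]

$$u_0=1-\tau(1-d/3),\qquad \dot u_0=d(1-\tau/3). \tag{4}$$

The second follows from (3), since otherwise $W$ would diverge logarithmically. Together they imply

$$v_0=(2-d)(1-\tau). \tag{5}$$

If instead $d=0$ and $\ddot u$ is bounded, (1) shows that $f_0$ has a double zero. Degenerate horizons therefore require $q=q_e$.

**Lemma 1.** *Consider a solution on an open interval where $f>0$.*

*(i) The function $v$ has no zero. This also holds for $C^1$ functions $u$ such that $y=v^2$ solves (2).*

*(ii) If $v>0$, a function $\bar u$ cannot touch $u$ from above at a point where $\mathcal F[\bar u]>0$, or from below where $\mathcal F[\bar u]<0$. In particular, $u\le u_0$ at local maxima of $u$, and $u\ge u_0$ at local minima.*

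*Proof.* At a zero of $v$ we have $y=\dot y=\dot\psi=0$, so $\sigma=h(\psi)$. Since $\dot\sigma<0$, (2) makes $y$ negative immediately to the right, which is impossible. At a point of contact, $\mathcal F[\bar u]=-12\mu fv(\ddot{\bar u}-\ddot u)$, which proves (ii). The last claim is the case of constant $\bar u$. ∎

We apply (ii) by the standard sliding argument. If a continuous family with $\mathcal F>0$ starts above $u$ and stays above it at the ends of an interval, then the whole family lies above $u$.

We also use the following bound. Where $v>0$, $\psi$ is non-negative and bounded, and $f$ is bounded away from zero, (2) gives

$$\dot y\le C(r^6+vy),\qquad \int v\,dx=\int r^2|d\psi| . \tag{6}$$

Gronwall's inequality then bounds $y$ on bounded ranges of $r$. Limits of solutions are taken by applying the Arzelà–Ascoli theorem to $(\psi,y)$. Lemma 1(i) keeps $v>0$ in the limit.

### C. Behavior at the origin

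**Lemma 2.** *Let $r_1\le r_m$ and $u_0(r_1)\le1$, and suppose that $h(\psi)<\sigma(r_1)$ for $0\le\psi\le r_1^{-2}$. Then (1) has a solution on $(0,r_1)$ with $v>0$, $0\le\dot u<2$ and*

$$\delta_0(r_1^2-r^2)^2\le f\le1-r^2/r_1^2$$

*for some $\delta_0>0$. The functions $\psi$, $\psi'$ and $r\psi''$ are bounded near $r=0$, and $\psi_c=\psi(0)>0$ obeys*

$$\psi_c-16\mu\psi_c^3+36\mu\,\psi'(0)^2=2/\alpha . \tag{7}$$

*Proof.* Start at a small radius $\epsilon$ with $\psi=\Psi\in(0,\epsilon^{-2}/2]$ and $v=u^{3/2}$. Call $\Psi$ *low* if $f$ and $v$ stay positive up to and including the first radius $r_*$ at which $\psi=0$ or $r=r_1$. This is an open condition. Every $\Psi<\sigma(r_1)$ is low: $f$ stays away from zero, (2) keeps $y$ away from zero, and (6) keeps $y$ finite.

*Bounds on low solutions.* We have $f_0\ge c(r_1^2-r^2)^2$ for some $c>0$. The function $\bar u=1-\delta(r_1^2-r^2)^2$ has $\dot{\bar v}=8\delta r^4$. Hence

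$$\mathcal F[\bar u]\ge r^4(r_1^2-r^2)^2(c-\delta-C\mu\delta^2)>0$$

for $0<\delta\le\delta_0$, with $\delta_0$ small. Sliding from $\delta=0$ gives the lower bound on $f$.

Next take $\bar u=\theta^2$, with $\theta=\kappa r/(1+\kappa r)$. Then $\bar v=2\theta^3$ and

$$\mathcal F[\bar u]=r^4(\theta^2-u_0)+16\mu\theta^6(1-\theta)^2(8+7\theta).$$

There is a $\kappa_0$, independent of $\epsilon$, such that for $\kappa\ge\kappa_0$ this is positive on $(0,r_1/2]$ and $\theta^2$ exceeds the upper bound on $u$ at $r_1/2$. A first contact at $r=\epsilon$ would require $v\ge2u^{3/2}$, contrary to the initial data. Sliding from $\kappa=\infty$ therefore gives $\Psi\le\kappa_0^2$. By (6), $y\le Cr^6$ on $r\le r_2$ for each $r_2<r_1$, uniformly in $\epsilon$.

*The threshold solution.* For small $\epsilon$ there is thus a smallest $\Psi_*$ that is not low. Let $\Psi\uparrow\Psi_*$, with $r_*\to\bar r$ along a subsequence. The limit solution obeys the same bounds and has $v>0$ on $[\epsilon,\bar r)$. If $\bar r<r_1$, then $\psi(\bar r)=0$.

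Suppose that $f(\bar r)>0$. Then $y$ has a finite limit at $\bar r$ by (6). This limit is positive by (2), because $h(\psi)<\sigma$ there. So $\Psi_*$ would be low, a contradiction. Hence $\bar r=r_1$ and $f(r_1)=0$. Monotonicity gives $\psi\ge r_1^{-2}$, which is the upper bound on $f$.

Now let $\epsilon\to0$ along a subsequence. If $\dot u$ were negative somewhere, $u$ would have a local maximum followed by a lower local minimum. Lemma 1(ii) excludes this because $u_0$ increases. Also $\dot u=2u-v<2$.

*The center.* The derivative $\psi'=-v/r^3$ is bounded. Equation (2) gives

$$6\mu\dot y=r^6[\sigma(0)-h(\psi_c)]+O(r^7),$$

and integration yields (7). Equation (3) gives $\ddot y=4\dot y+2r^4\dot W=O(r^6)$. For bounded $\eta$, Taylor's theorem then gives

$$0\le y(x\pm\eta)\le y\pm\eta\dot y+Cr^6\eta^2 .$$

The choice $\eta=v/r^3$ yields $\dot v=O(r^3)$, so $r\psi''$ is bounded. ∎

In Cartesian coordinates $g_{tt}=-1+r^2\psi$ and $g_{ij}=\delta_{ij}+x_ix_j\psi/f$. The metric is therefore $C^2$ at the center.

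### D. The extremal black hole

We now prove Theorem 1. For $q=q_e$, Lemma 2 applies with $r_1=r_e$ at every coupling, because $h(\psi)<\psi$ for $\psi>0$ and $\sigma(r_e)=r_e^{-2}$. This gives the interior.

*Exterior.* Start at $r_e+\epsilon$ with $u=u_0$, $\dot u=-p$ and $v>0$. Call $p$ *fast* if the solution reaches $u=0$ with $f$ and $v$ positive throughout. This is an open condition.

Since $u_0$ decreases here, Lemma 1(ii) shows that fast solutions have $\dot u\le0$. Negative $p$ is therefore not fast. Put $\vartheta=1-r_e^2/r^2$, so that $f_0\ge c\vartheta^2$. For small $\delta$,

$$\mathcal F[1-\delta\vartheta^2]\ge\vartheta^2[r^4(c-\delta)-C\mu\delta^2]>0 .$$

Sliding gives $f\ge\delta_0\vartheta^2$ for fast solutions, uniformly in $\epsilon$.

For each $R$ there is a constant $V(R)$ with the following property. If $v\ge V(R)$ at some $r\le R$, then (1) keeps $\dot v>0$ and $\dot u\le-1$ until $u$ vanishes, within one unit of $x$. No blow-up intervenes, by (6). Thus large $p$ is fast.

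Let $p$ decrease to the largest value that is not fast. As in Lemma 2, the radii at which $u=0$ must tend to infinity. The limit is a global solution with $0<u<1$, $\dot u\le0$, and $0<v<V(R)$ on $r\le R$. These bounds let us send $\epsilon\to0$. We obtain an exterior solution with $f(r_e)=0$, $f\ge\delta_0\vartheta^2$, and $\dot f$ non-negative and bounded near $r_e$.

*Asymptotic behavior.* On $r\ge R$, compare $u$ with $u_0\pm\omega$, where $\omega=Kr^{-6}+\eta r$. At a point of contact $\omega<1$, and

$$\big|\mathcal F[u_0\pm\omega]\mp r^4\omega\big|\le C(u_0+\omega)^2\le C'(r^{-2}+\omega).$$

For $R^4>2C'$ and $K>\max(2C',R^6)$, the right side is less than $r^4\omega$. Sliding $\eta$ down to zero gives $|u-u_0|\le Kr^{-6}$.

Equation (1) now gives $\dot y\ge-Cr^{-2}$. Since $\int_x^{x+1}v=O(1/r)$, it follows that $v=O(1/r)$, and then $\dot y=O(r^{-2})$. Finally $v\ge2u\ge c/r$, so $\dot v=O(1/r)$. The curvature decays as $r^{-3}$.

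*Horizon.* Work on either side of $r_e$, and let $\xi=|x-\ln r_e|$. We have $f_0=b\xi^2/3+O(\xi^3)$. We also know that $f$ is monotone, $\dot f$ is bounded and $f\ge c\xi^2$.

Equation (3) gives $|\dot W|\le C(|\dot f|+\xi)/f$, so $W=O(|\ln\xi|)$. Put $g=\sqrt f$. Dividing (1) by $f$ shows that $\dot g^2=O(|\ln\xi|)$, and hence $v=2+O(\xi|\ln\xi|)$. In terms of $g$, (1) reads

$$\ddot g=\frac{r^4}{24\mu v}\frac{g^2-f_0}{g^3}-\frac{2\dot g^3}{3v}+2\dot g .$$

Let $s=\ln\xi$, $\gamma=g/\xi$ and $\Pi=dg/d\xi\ge0$. Both $\gamma$ and $\Pi$ are $O(|s|^{1/2})$, $\gamma$ is bounded away from zero, and

$$\gamma_s=\Pi-\gamma,\qquad \Pi_s=\frac{r_e^4}{48\mu}\frac{\gamma^2-b/3}{\gamma^3}+O(\xi^{1/2}).$$

As $s\to-\infty$, local maxima of $\gamma$ satisfy $\gamma^2\le b/3+o(1)$ and local minima satisfy $\gamma^2\ge b/3-o(1)$. So $\gamma^2$ has a limit, possibly infinite.

A limit above $b/3$ would give $\Pi_s\ge c|s|^{-1/2}$ and make $\Pi$ negative. A limit below $b/3$ would make $\Pi$ grow linearly in $|s|$. Hence $\gamma^2\to b/3$ and $\Pi_s\to0$. From $(\Pi-\gamma)_s+(\Pi-\gamma)=\Pi_s$ and the growth bound we get $\Pi-\gamma\to0$. Therefore

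$$\ddot f=2\Pi^2+2\gamma\Pi_s\to2b/3$$

from both sides. The two pieces join to a $C^2$ solution, which proves Theorem 1. ∎

## IV. Perturbative analysis

Fix $q>q_e$, and let $z_-<z_+$ be the values of $x$ at the GR horizons. By the implicit function theorem, (4) has solutions $(x_\pm,d_\pm)$, holomorphic in $\mu$, that reduce to $(z_\pm,\dot u_0(z_\pm))$ at $\mu=0$. For small real $\mu$ we have $d_+<0<d_-<2$. Complex values of $\mu$ will be essential below. We write $\zeta=1/\mu$.

### A. Perturbed equation

Choose smooth cutoffs $\eta_\pm$, with disjoint compact supports, equal to one near $z_\pm$. The substitution

$$x=z+\sum_\pm(x_\pm-z_\pm)\eta_\pm(z)$$

holds the horizons at $z=z_\pm$. It is the identity on some interval $J\subset(z_-,z_+)$.

The partial sum $\sum_{n\le N}\mu^nu_n$ solves (1) up to $O(\mu^{N+1})$. At a zero of $f$, the conditions (4) are equivalent to $\mathcal F=\dot{\mathcal F}=0$. The horizon data of the partial sum therefore differ from $(x_\pm,d_\pm)$ by $O(\mu^{N+1})$. Add terms $\eta_\pm$ times linear functions of $z$, of this size, to obtain a function $\tilde u$ with $\tilde u=1$ and $\dot{\tilde u}=d_\pm$ at $z_\pm$. Then $\mathcal F[\tilde u]$ vanishes to second order at both points.

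In norms and in the coefficients below, $r=\exp z$, and $f_0,v_0$ are evaluated at this real radius. Write

$$u=\tilde u+\varphi,\qquad \chi=\frac{\varphi_z}{f_0},\qquad \mathcal N(\varphi)=-\frac{x_z^2\,\mathcal F[\tilde u+\varphi]}{12\mu\,\tilde v\tilde ff_0}.$$

We work separately on $I_{\rm in}=(z_-,z_+)$ and $I_{\rm out}=(z_+,\infty)$. Let $\mathcal X$ consist of the functions $\varphi$ that vanish at the horizons and have finite norm

$$\|\varphi\|^2=\|r^4\chi\|_{H^1}^2+\|r^9\varphi/f_0^2\|_{L^2}^2 .$$

Let $\mathcal Y$ be the space with norm $\|r^4j\|_{L^2}$. Then $\mathcal N:\mathcal X\to\mathcal Y$ is holomorphic in $\mu\neq0$, and $\mathcal N(0)=O(\mu^Nr^{-5N-1})$.

The variation of (1) is

$$\delta\mathcal F=-12\mu vf^2\,(\dot\varphi/f)^{\displaystyle\cdot}+12\mu f(2v-\dot v)\dot\varphi+\big[r^4-48\mu u^2+12\mu v^2+12\mu(2v-\dot v)\dot u-24\mu v\dot u+12\mu\dot v(2f-v)-12\mu\dot u(2v-\dot v)\big]\varphi ,$$

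where the bracket is $r^4+O(\mu v)$. Since $\tilde f/f_0=1+O(\mu)$ smoothly, the linearization of $\mathcal N$ is

$$L\varphi=\frac{(\rho\chi)_z}{\rho}-\zeta A\frac{\varphi}{f_0^2}+O(\mu)\chi+O(1)\frac{\varphi}{f_0^2},\qquad \rho=\frac{v_0}{r^2},\quad A=\frac{r^4}{12v_0}. \tag{8}$$

The remaining terms are quadratic or cubic. Sobolev's inequality gives

$$|\varphi|\le Cf_0^2r^{-4}\|\varphi\|,\qquad |\varphi_z|\le C|f_0|r^{-4}\|\varphi\| .$$

The second derivative enters these terms only linearly, multiplied by $fv-\tilde f\tilde v=O(f_0^2r^{-4}\|\varphi\|)$. The nonlinear part of $\mathcal N$ thus has Lipschitz constant $O(\varepsilon)$ on the ball of radius $\varepsilon\le1$.

We also use the truncated interval $I_{\rm tr}=(z_-+|\mu|^2,z_+)$, on which $\varphi$ is required to vanish only at $z_+$. There the Lipschitz constant is $O(|\zeta|^4\varepsilon)$.

**Lemma 3.** *There are positive numbers $\zeta_m\asymp(m+1)^2$, $m\ge0$, an exponent $k\ge5$ independent of $N$, and constants $C_0,\zeta_*$ with the following properties. Define*

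$$\mathcal S=\{{\rm Re}\,\zeta>\zeta_*,\ |{\rm Im}\,\zeta|<2C_0\},\qquad \mathcal G=\{|\zeta|>\zeta_*,\ \inf_m|\zeta-\zeta_m|>C_0\}.$$

*(i) On $I_{\rm out}$ for $\zeta\in\mathcal S$, and on $I_{\rm in}$ for $\zeta\in\mathcal G$, $L$ is invertible and $\|L^{-1}\|\le|\zeta|^k$.*

*(ii) For $\zeta\in\mathcal S$, on both $I_{\rm in}$ and $I_{\rm tr}$,*

$$\|\varphi\|\le|\zeta|^k\big(\|L\varphi\|+|\chi(z_+)|\big).$$

*On $I_{\rm tr}$ the map $\varphi\mapsto(L\varphi,\chi(z_+))$ is invertible.*

The proof is in Appendix A. We fix $N\ge4k+n+3$ and call $\varphi$ *small* if $\|\varphi\|\le|\mu|^{2k+1}$.

### B. Regular solutions

Lemma 3(i) and the contraction principle give a unique small solution $\varphi^{\rm out}$ for $\zeta\in\mathcal S$, and a unique small solution $\varphi^{\rm in}$ for $\zeta\in\mathcal G$. Both are $O(\mu^{N-k})$, holomorphic in $\mu$, and real for real $\mu$.

The equation bounds $\chi_z$ near the horizons, so $\ddot u$ has one-sided limits there, determined by $\chi(z_\pm)$. At infinity, the inequality $|\varphi|^2\le2\int_z^\infty|\varphi\varphi_z|$ gives $\varphi=O(r^{-13/2})$. The equation then gives $\varphi_{zz}=O(r^{-3/2})$. These bounds are uniform in $\mu$, and the curvature decays.

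Let $\mathcal R$ be the set of real $\mu$ with $\zeta\notin\mathcal G$. The measure of $\mathcal R\cap(0,\mu)$ is at most

$$C\sum_{m\gtrsim\mu^{-1/2}}m^{-4}=O(\mu^{3/2}).$$

For $\mu\notin\mathcal R$ we now have the required solution on $r\ge r_-=\exp x_-$. It remains to attach a core.

For small $\mu$, $h$ increases on $[0,r_-^{-2}]$. By (4), the inequality $h(r_-^{-2})<\sigma(r_-)$ is equivalent to $d_-^2(3-d_-)<4$, which is true. Also $u_0(r_-)<1$. So Lemma 2 applies with $r_1=r_-$.

In the core, $f$ decreases to zero and $|\dot W|\le C/f$, so $fW\to0$. Equation (1) then gives $\dot u^2(3-\dot u)\to d_-^2(3-d_-)$. This cubic is increasing on $[0,2]$, so $\dot u\to d_-$ and the pieces join in $C^1$. If $\xi$ is the distance to the horizon, (3) now gives $W=O(|\ln\xi|)$. By (4), the right side of (3) is then $O(\xi|\ln\xi|)$, so $W$ has a finite limit. The curvature is bounded.

Finally we estimate $\psi-\sigma$ in the core. The bound $\psi\le\kappa_0^2$ is uniform for small $\mu$.

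- At an interior maximum of $\psi-\sigma$ we have $v=v_0$ and $\dot v\ge\dot v_0$. Since $v_0,\dot v_0=O(r^3)$, (1) gives $\psi-\sigma\le C\mu$. Interior minima are treated in the same way.
- At $r_-$, (4) gives $\psi-\sigma=O(\mu)$.
- At $r=0$, (7) gives the upper bound. It also gives the lower bound if the minimum is attained there, because then $\sigma'(0)\le\psi'(0)\le0$.

Hence $\psi=\sigma+O(\mu)$, which proves Theorem 2(a). ∎

### C. The inner horizon

We prove Theorem 2(b) in three steps.

*Step 1: the exterior is unique.* Let $u$ be a solution that tends to zero at infinity and is $C^2$ across its outermost horizon. Since $q\neq q_e$, that horizon has $d<0$. Equations (4) and (5) give $\tau<1$, $\dot u_0<0$ and $|d|\le\frac32|\dot u_0|$. Thus $r>r_m$, $\tau=O(\mu)$ and $u_0=1+O(\mu)$, so the horizon data are $(x_+,d_+)$. By Lemma 1(i), $v>0$ outside the horizon, and hence $0<u<1$.

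Let $u^*=\tilde u+\varphi^{\rm out}$. The difference $\psi-\psi^*$ vanishes at the horizon and at infinity. At a nonzero extremum we have $v=v^*$, and subtracting the two equations gives

$$(u-u^*)\big[r^4-16\mu(u^2+uu^*+u^{*2})+12\mu v^*(v^*-\dot v^*)\big]+12\mu fv(\dot v-\dot v^*)=0 .$$

The bracket is positive for small $\mu$. At a positive maximum $\dot v\ge\dot v^*$, and at a negative minimum $\dot v\le\dot v^*$. Both are impossible, so $u=u^*$.

*Step 2: continuation inward.* A $C^2$ continuation must have $\chi(z_+)=\chi^{\rm out}(z_+)$. It is unique, because the equation is a Volterra equation for $\chi$ near $z_+$ and a regular differential equation farther in. By Lemma 3(ii) and contraction, it exists on $I_{\rm tr}$ with $\varphi=O(\mu^{N-2k})$.

At the left end $z_1$ of $I_{\rm tr}$ we have $f=f_1\asymp-\mu^2$, $\dot u=d_-+O(\mu^2)$ and $W=O(1)$. Continue inward, using $f$ as the variable, and put $\ell=1+\ln(f_1/f)$. While $\dot u$ stays near $d_-$, (3) gives $|W|+|\ddot u|\le C\ell/\mu$. So $\dot u$ changes by only $O(|f_1|/\mu)=O(\mu)$, and the solution reaches a simple zero of $f$. The first condition in (4) holds there. If the second fails, $f''$ diverges logarithmically.

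Suppose that the second condition holds. Then the zero lies at $x_-$, with $\dot u=d_-$. The right side of (3) is $O(|f|\ell/\mu)$, so $|dW/df|\le C\ell/\mu^2$ and $W=O(1)$. Hence $\chi=O(1)$ on $[z_-,z_1]$, and the equation gives

$$|\chi_z|\le C\mu^{-1}\sup|\chi|+C\mu^N$$

on that interval. Its length is $\mu^2$, so $\sup|\chi|\le2|\chi(z_1)|+C\mu^N$. Thus $\varphi$ is a small element of $\mathcal X$ on all of $I_{\rm in}$.

We conclude that the curvature diverges logarithmically unless $\zeta$ belongs to the set

$$\Sigma=\{\zeta\in\mathcal S:\ \mathcal M_\mu(\varphi)=0\ \text{for some small }\varphi\text{ on }I_{\rm in}\},$$

where $\mathcal M_\mu(\varphi)=\big(\mathcal N(\varphi),\ \chi(z_+)-\chi^{\rm out}(z_+)\big)$.

*Step 3: $\Sigma$ is discrete.* Fix a point of $\mathcal S$. By Lemma 3(ii), the linearization of $\mathcal M_\mu$ there has a left inverse $B$ of norm $O(|\zeta|^k)$. For nearby $\mu$, contraction gives a unique small solution $\varphi_\mu$ of $B\mathcal M_\mu(\varphi)=0$, holomorphic in $\mu$. Locally, $\Sigma$ is the zero set of the holomorphic function $\mathcal M_\mu(\varphi_\mu)$. Since $\mathcal S$ is connected, either $\Sigma$ has no accumulation point in $\mathcal S$, or $\Sigma=\mathcal S$.

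Suppose that $\Sigma=\mathcal S$. By uniqueness, $\varphi_\mu=\varphi^{\rm in}$ on $\mathcal S\cap\mathcal G$. The set $\mathcal S\cup\mathcal G$ contains every $\zeta$ of large modulus. We therefore obtain a solution of (1) that is bounded and holomorphic on a punctured disc about $\mu=0$, with values in $H^2(J)$. The singularity at $\mu=0$ is removable, and (1) forces the Taylor coefficients to be the $u_n$. Hence $\sup_J|u_n|\le C^{n+1}$, which contradicts the next lemma.

**Lemma 4.** *On every interval $J$, the sequence $(\sup_J|u_n|)^{1/n}$ is unbounded.*

The proof is in Appendix B. Taking $\mathcal Z=\{\mu>0:1/\mu\in\Sigma\}$ completes the proof of Theorem 2. ∎

It follows that for $\mu\notin\mathcal R\cup\mathcal Z$ the solution of part (a) has a nonzero curvature jump at its event horizon.

## V. Thermodynamics and strong coupling

The temperature and the Wald entropy [3] depend only on the horizon data:

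$$T=\frac{|d_+|}{4\pi r_+},\qquad \mathsf S=\frac{\pi r_+^2}{G}\Big[1+\frac{12\mu\,d_+(4-d_+)}{r_+^4}\Big].$$

Jumps in $f''$ do not affect them. Theorem 1 shows that a zero-temperature remnant, as proposed in Ref. [12], exists as an exact regular spacetime. At every coupling it has

$$GM=q_e^3/\alpha,\qquad T=0,\qquad \mathsf S=\pi r_e^2/G .$$

The non-extremal solutions, in contrast, are obstructed at strong coupling by the horizon conditions alone.

*Proof of Theorem 3.* At the innermost horizon $0\le d\le2$, and $d\ne0$ because $q\ne q_e$. Lemma 1(i) gives $v>0$ in the core, so (4) holds. By (5), $d<2$ and $\tau<1$.

Put $\beta=\dot u_0/u_0$. For our sources,

$$\sigma=r_e^{-2}(1+\beta)^{3/b},\qquad \dot\beta=-\tfrac b3(1+\beta)(2-\beta).$$

At the horizon, (4) gives $u_0\le1-\tau/3$, so $\beta\ge d>0$. It also gives

$$\tau(1-\tau/3)^2=12\mu\beta^2\sigma^2\ge\frac3{4b}\beta^2(1+\beta)^2 .$$

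The left side is less than $4/9$, so $\beta<1$. Consequently

$$-\ln u_0\ge\tau(1-d/3)\ge\frac3{4b}\beta^2(1+\beta)^2(1-\beta/3)>\frac{3\beta^2}{4b}.$$

On the other hand,

$$\ln\frac{u_0(r_m)}{u_0}=\frac3b\int_0^\beta\frac{s\,ds}{(1+s)(2-s)}\le\frac{3\beta^2}{4b}.$$

Hence $u_0(r_m)<1$, contrary to $q>q_e$. ∎

The threshold is $G^2\lambda=729\alpha^2/64$ for the Maxwellian model, $27\alpha^2/128$ for the Bardeen model and $3\alpha^2/64$ for the Hayward model. It is the analogue of the coupling at which over-extremal horizons first appear for a Maxwell source [14].

## VI. Discussion

The regular cores found perturbatively in Ref. [12] extend to exact black holes. The extremal one exists for arbitrarily large $\lambda$, so a large coupling does not by itself force a singularity.

For non-extremal black holes, the perturbation series is smooth at both horizons to every order, but the exact solutions generically are not. One can keep the event horizon smooth, at the price of a logarithmic singularity at the inner horizon. Alternatively, away from the resonances, one can keep the curvature bounded, at the price of a jump at the event horizon that is invisible at any prescribed order in $\lambda$.

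Several questions remain open. We have not decided whether $\mathcal Z$ is empty, whether bounded-curvature solutions exist inside the resonance windows, or what happens between the weak-coupling range and the threshold of Theorem 3. We have proved only $C^2$ regularity for the extremal horizon, and we have not proved that the extremal solution is unique. All statements concern metrics with $g_{tt}g_{rr}=-1$. We make no claim of dynamical stability: vacuum ECG black holes have ghost and gradient instabilities when the cubic term is unsuppressed [18], and Ref. [19] discusses their status in effective field theory.

## Appendix A: Proof of Lemma 3

**Part (i).** In $\mathcal H=L^2(\rho Af_0^{-2}dz)$, consider the closed form $D(\varphi)=\int\rho|\varphi_z|^2/|f_0|$ on its maximal domain. Define

$$H\varphi=\frac{f_0^2(\rho\chi)_z}{\rho A}.$$

The non-negative self-adjoint operator associated with $D$ is $H$ on $I_{\rm in}$ and $-H$ on $I_{\rm out}$.

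On $I_{\rm in}$, after an affine change of variable, the form and the norm are comparable to $\int_{-1}^1|\varphi_z|^2/(1-z^2)$ and $\int_{-1}^1|\varphi|^2/(1-z^2)^2$. This model has the complete system of eigenfunctions $(1-z^2)^2P_m^{(2,2)}(z)$, where $P_m^{(2,2)}$ are Jacobi polynomials. Its eigenvalues are $(m+1)(m+4)$. By the min-max principle, $H$ has discrete spectrum $\zeta_m\asymp(m+1)^2$.

By (8), the equation $L\varphi=j$ reads $(H-\zeta+E)\varphi=f_0^2j/A$, with

$$\|E\varphi\|_{\mathcal H}\le C\big(\|\varphi\|_{\mathcal H}+|\mu|D^{1/2}\big).$$

For $\zeta\in\mathcal G$ and $\Phi=(H-\zeta)\varphi$, the spectral theorem gives

$$\|\varphi\|_{\mathcal H}\le\|\Phi\|_{\mathcal H}/C_0,\qquad D\le|\zeta|\|\varphi\|_{\mathcal H}^2+\|\varphi\|_{\mathcal H}\|\Phi\|_{\mathcal H}.$$

For large $C_0$ and $\zeta_*$, a Neumann series solves the equation uniquely, with $\|\varphi\|_{\mathcal H}+D^{1/2}\le C|\zeta|^{1/2}\|j\|$.

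On $I_{\rm out}$, use the unknown $\hat\varphi=r^8\varphi$. It satisfies an equation of the same form, with $\|E\hat\varphi\|_{\mathcal H}\le C(\|\hat\varphi\|_{\mathcal H}+D^{1/2})$. The right side $r^8f_0^2j/A$ has $\mathcal H$-norm at most $C\|j\|$, since $\rho/A\asymp r^{-8}$. Now

$${\rm Re}\,\zeta\,\|\hat\varphi\|_{\mathcal H}^2+D\le\|\hat\varphi\|_{\mathcal H}\|(H-\zeta)\hat\varphi\|_{\mathcal H},$$

so the Neumann series converges for $\zeta\in\mathcal S$. Away from the horizon this bounds $r^9\varphi$ and $r^4\chi$ in $L^2$. The equation then bounds $r^4\chi_z$, with the loss of one factor of $|\zeta|$.

At distance $\xi$ from a horizon, the Cauchy–Schwarz inequality gives $|\varphi|\le C\xi D^{1/2}$. Integrating (8) gives

$$|\chi|+|\varphi|/f_0^2\le C\big(\|j\|+|\zeta|D^{1/2}\big)(1+|\ln\xi|).$$

Using (8) once more bounds $\chi_z$ in $L^2$. Thus $\|\varphi\|\le C|\zeta|^{5/2}\|j\|$.

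Conversely, integration by parts shows that elements of $\mathcal X$, multiplied by $r^8$ on $I_{\rm out}$, lie in the domain of $H$. This gives injectivity.

**Part (ii).** On $\mathcal S$, the imaginary part of $\zeta$ can be absorbed in the $O(1)$ term of (8). The equation becomes

$$\varphi_z=-|f_0|\chi,\qquad \chi_z=\big[A\,{\rm Re}\,\zeta+O(1)\big]\varphi/f_0^2+O(1)\chi+j .$$

Consider a zone of width $c|\mu|$ next to a horizon at which $\varphi$ vanishes. There $|\varphi|/f_0^2\le C\sup|\chi|$. For small $c$ and any point $z'$ of the zone, integration gives

$$\sup|\chi|\le2|\chi(z')|+C\|j\| . \tag{9}$$

Elsewhere use the energy $\mathcal E=|\chi|^2+A\,{\rm Re}\,\zeta\,|\varphi|^2/|f_0|^3$. The terms of order $\zeta$ that couple $\varphi$ and $\chi$ cancel in its derivative, leaving

$$|\mathcal E_z|\le\Big(3\frac{|\partial_zf_0|}{|f_0|}+C|f_0|^{-1/2}\Big)\mathcal E+2|j|\mathcal E^{1/2}.$$

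Between $z_-+|\mu|^2$ and $z_+-c|\mu|$, the Gronwall factor is at most $C|\zeta|^9$.

Apply (9) at $z_+$, then the energy estimate, and on $I_{\rm in}$ apply (9) again at $z_-$. The equation then bounds $\chi_z$. Each step loses a power of $|\zeta|$ that is independent of $N$, and constants are absorbed by enlarging $\zeta_*$. On $I_{\rm tr}$, existence follows by Volterra iteration from $z_+$. ∎

## Appendix B: Proof of Lemma 4

By (1), $u_n$ is the coefficient of $\mu^{n-1}$ in $r^{-4}[4\dot u^2(u+v)-12fv\dot v]$. Let $c_n=\lim_{r\to\infty}r^{5n+1}u_n$. Only the quadratic term contributes to this limit, so $c_0=2GM$ and

$$c_n=12\sum_{i+l=n-1}(5i+3)(5l+3)(5l+1)\,c_ic_l .$$

For example, $c_1=108c_0^2$, in agreement with Refs. [3,12]. All terms are positive. Keeping only $i=0$ gives

$$c_n\ge c_0(36c_0)^n(n!)^2 . \tag{10}$$

We now transfer this growth from infinity to $J$. Put $r=1/w$ for $b=1,3$, and $r=q(1-w^2)/(2w)$ with $0<w<1$ for $b=2$. Then $r^{-4}$, $u_0$ and $\dot w$ are rational in $w$, and are regular at $w=0$ and on the image of $J$.

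Let $V_i$ be the space of rational functions whose poles have order at most $i$ and lie at $w=\infty$ or at the poles of these three functions. For some $i_0$, the functions $r^{-4}$ and $u_0$ belong to $V_{i_0}$, and the dot maps $V_i$ into $V_{i+i_0}$. The recursion is at most cubic, with at most three derivatives in each term. Induction therefore gives $u_n\in V_{i_0(6n+1)}$. Hence

$$u_n=p_n/\Delta^{i_0(6n+1)},$$

where $p_n$ is a polynomial of degree $O(n)$ and $\Delta$ is a fixed polynomial, nonzero at $w=0$ and on the image of $J$.

We use Bernstein's inequality [20]. For a nondegenerate compact interval $J'$ and a compact set $K\subset\mathbb C$, there is a constant $C$ such that every polynomial $p$ satisfies $\sup_K|p|\le C^{\deg p}\sup_{J'}|p|$.

If $\sup_J|u_n|\le C^{n+1}$, this inequality gives a bound of the same form on a fixed complex disc about $w=0$. Cauchy's estimate for the coefficient of $w^{5n+1}$ then gives $c_n\le C'^{\,n+1}$, which contradicts (10). ∎
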